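\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Perm}{Perm}
\newcommand{\ma}{(\underline m;\underline a)}
\newcommand{\Q}{\mathbb Q}

\title{Prime $T$--ideals and the embedding theorem\\
for Cayley--Hamilton algebras: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, independent proofs of two theorems of Procesi on
Cayley--Hamilton algebras in characteristic $0$: the classification of prime
$T$--ideals and the strong embedding theorem. The first proof uses only the
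Wedderburn--Artin theorem and works for any number of variables. The second
rests on one explicit sum over permutations and assumes no invariant theory.
\end{abstract}

\tableofcontents

\section{Foreword}

The characteristic polynomial of a matrix can be computed, in characteristic
$0$, from the traces of its powers. So the Cayley--Hamilton identity of degree
$n$ makes sense in any algebra with a trace. The algebras which satisfy it, the
\emph{$n$--CH algebras}, are the subject of Procesi's paper \cite{PT}.

Two statements are central there. The one announced in the abstract is the
\emph{classification of prime $T$--ideals} of the free $n$--CH algebra: they are
the ideals of trace identities of the semisimple algebras $F\ma$ of Formula
\eqref{Fma}. The one which the text calls the main theorem, and quotes from
\cite{P87}, is the \emph{strong embedding theorem}: an $n$--CH algebra is the
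ring of invariants of its universal $n$--dimensional representation. We prove
both in full, as Theorems \ref{class} and \ref{embed}.
\smallskip

In \cite{PT} the classification is derived from the embedding theorem, the
Nagata--Higman theorem, Shirshov's lemma and Artin's description of closed
orbits. A version with norms is in \cite{PN}. The central step is a form of
Taylor's theorem on pseudocharacters \cite{Ta}. The closest earlier arguments
for this step are those of Rouquier \cite{Ro} and Chenevier \cite{Ch}, see also
\cite{BC}, which avoid invariant theory but pass through the Jacobson radical
and the structure of primitive rings.

We need none of these tools, and no preliminary bound on the dimension. We
choose in a left ideal an idempotent of largest trace, and see that it generates
the ideal. The way of enlarging an idempotent is taken from the classical proof
of Wedderburn's theorem, cf.\ \cite{He}; here the trace replaces the chain
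condition. The integrality of the trace of an idempotent is familiar from
\cite{Ro}, \cite{BC}, and Lemma \ref{prime} contains a case of Levitzki's lemma
on nil ideals of bounded index. The proof applies also to finitely many
variables, which answers the Question that follows the classification in
\cite{PT}.
\smallskip

Procesi's proof of the embedding theorem, \cite{P87} or
\cite[Theorem 14.2.1]{AGPR}, has two stages. For free algebras the statement
consists of the first and second fundamental theorems of matrix invariants
\cite{P76}, \cite{Ra}, which rest on Schur--Weyl duality. One then passes to
quotients by the Reynolds operator. Derksen and Makam \cite{DM} have extended
the theorem to wheeled PROPs.

We treat all algebras at once, by writing down a map which leads back from
matrices to the algebra, Formula \eqref{W}. Schur--Weyl duality and linear
reductivity are not used, and the two fundamental theorems come out as a
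corollary. Here too several ideas are borrowed. Lemma \ref{alt} is the
combinatorial step in \cite{P76}, \cite{Ra}. Lemma \ref{wick} is Wick's formula,
cf.\ \cite[Appendix A]{CSS}. Averaging against a power of the determinant is the
idea of Cayley's $\Omega$--process, and the adjunction of a generic basis
recalls Deligne's splitting construction \cite[\S7]{De}. What we have not found
in the literature is the definition of the Gaussian mean on an abstract CH
algebra, and its use to prove the embedding.
\smallskip

Part I fixes the notation. Parts II and III can be read independently of each
other.

\part{Background}

\section{Cayley--Hamilton algebras}

\subsection{Traces}

Throughout, $F$ is a field of characteristic $0$, $n\geq1$, and algebras are
associative $F$--algebras with $1$. A \emph{trace} on $R$ is a linear map
$t:R\to R$ with central values such that
\[
t(ab)=t(ba),\qquad t(t(a)b)=t(a)t(b).
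\]
We write $T=t(R)$. A \emph{trace ideal} is a two--sided ideal stable under $t$.
On $M_n(A)$, with $A$ commutative, we use the trace $r\mapsto\tr(r)1$.

For $x\in R$ let $\chi_x(u)\in T[u]$ be the monic polynomial of degree $n$ which
Newton's formulas attach to the power sums $t(x),\dots,t(x^n)$.

\begin{definition}
$R$ is an \emph{$n$--CH algebra} if $t(1)=n$ and $\chi_x(x)=0$ for all $x\in R$.
\end{definition}

Then $T$ is a central subalgebra containing $1$, and $t$ is $T$--linear. If
$t(x^i)=0$ for all $i\geq1$, the identity reads $x^n=0$.

The basic examples come from positive integers $m_i,a_i$ with
$\sum_{i=1}^k m_ia_i=n$:
\begin{equation}\label{Fma}
F\ma=\bigoplus_{i=1}^kM_{m_i}(F),\qquad t(r_1,\dots,r_k)=\sum_{i=1}^ka_i\tr(r_i).
\end{equation}
This is a trace subalgebra of $M_n(F)$, the $i$--th block being repeated $a_i$
times.

\subsection{The multilinear form}

Consider a finite set of \emph{points}, one of which is called $0$, while every
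other point $a$ carries a \emph{label} $r_a\in R$. For a permutation $\sigma$ of
the points put
\[
\psi_\sigma=r_{\sigma(0)}r_{\sigma^2(0)}\cdots r_{\sigma^{-1}(0)}
\prod t(r_ar_{\sigma(a)}\cdots r_{\sigma^{-1}(a)}).
\]
The first factor is read along the cycle of $0$, and is $1$ if $\sigma(0)=0$.
The product is over the other cycles. Let $\epsilon_\sigma$ be the sign. The
identity $\chi_x(x)=0$ is equivalent, by polarization, to
\begin{equation}\label{CH}
\sum_{\sigma\in\Perm\{0,\dots,n\}}\epsilon_\sigma\psi_\sigma(r_1,\dots,r_n)=0.
\end{equation}
Indeed the left side is symmetric and multilinear, and for $r_1=\dots=r_n=x$ it
equals $(-1)^nn!\,\chi_x(x)$, by the usual expression of elementary symmetric
functions through power sums. Multiplying by $r_0\in R$ and taking the trace we
obtain
\begin{equation}\label{CHt}
\sum_{\sigma\in\Perm\{0,\dots,n\}}\epsilon_\sigma
\prod_{\text{all cycles}}t(r_ar_{\sigma(a)}\cdots r_{\sigma^{-1}(a)})=0.
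\end{equation}

\part{The prime $T$--ideals}

\section{Nondegenerate algebras}

The set $R^\perp=\{x\in R\mid t(xR)=0\}$ is a trace ideal. We call $R$
\emph{nondegenerate} if $R^\perp=0$.

\subsection{The trace takes values in a field}

Let $K\supset F$ be an algebraically closed field and $A\neq0$ an $n$--CH algebra
over $K$ with $t(A)=K$.

\begin{lemma}\label{eig}
In $A$ a nilpotent element has trace $0$, and a nonzero idempotent has trace in
$\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the roots of $\chi_x$. Then
$t(f(x))=\sum_if(\lambda_i)$ for all $f\in K[u]$, because the two sides agree in
degree $\leq n$ and vanish on the multiples of $\chi_x$. If $g(x)=0$, apply this
to $f=gh$, with $h$ vanishing at all the distinct roots but one. We find
$g(\lambda_i)=0$ for every $i$.

So the $\lambda_i$ are $0$ if $x$ is nilpotent. They are $0$ or $1$ if $x$ is
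idempotent, and in this case they are all $0$ only if $x=x^n=0$.
\end{proof}

\begin{proposition}\label{ss}
If $A$ is nondegenerate, it is isomorphic to some $K\ma$ as an algebra with
trace.
\end{proposition}

\begin{proof}
Every nonzero left ideal contains a nonzero idempotent. In fact it contains an
$x$ with $t(x)\neq0$, hence not nilpotent. As $K[x]$ is finite dimensional,
$x^k=x^{2k}h(x)$ for some $k\geq1$ and $h\in K[u]$, and $x^kh(x)$ is the
required idempotent.

Given a left ideal $L$, choose an idempotent $e\in L$ of largest trace, by Lemma
\ref{eig}. If the left ideal $L(1-e)\subset L$ were nonzero, it would contain an
idempotent $f\neq0$, with $fe=0$. Then $e+f-ef$ would be an idempotent of $L$
with trace $t(e)+t(f)>t(e)$. Hence $L=Ae$.

Thus every left ideal is a direct summand. By the Wedderburn--Artin theorem $A$
is a finite direct sum of matrix algebras over division algebras. These are
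algebraic over $K$, so they equal $K$. Since $t$ vanishes on commutators, it has
the form \eqref{Fma}, with $a_i$ the trace of a diagonal matrix unit. So the
$a_i$ are positive integers, and $\sum m_ia_i=t(1)=n$.
\end{proof}

\begin{corollary}\label{rep}
Let $R$ be an $n$--CH algebra and $\varphi:T\to K$ a homomorphism. Then
$\varphi$ extends to a trace preserving homomorphism $\rho:R\to K\ma$, for some
$\ma$, whose image spans $K\ma$ over $K$ and whose kernel is
$\{r\mid\varphi(t(rR))=0\}$.
\end{corollary}

\begin{proof}
Give $A=R\otimes_TK$ the trace $r\otimes c\mapsto\varphi(t(r))c$. It satisfies
\eqref{CH} by multilinearity, and $1\notin A^\perp$ since $n\neq0$ in $K$. Apply
Proposition \ref{ss} to $A/A^\perp$.
\end{proof}

\subsection{Prime algebras}

An algebra with trace $R\neq0$ is \emph{prime} if the product of two nonzero
trace ideals is nonzero. A trace ideal $I$ is prime if $R/I$ is.

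\begin{lemma}\label{prime}
An $n$--CH algebra $R$ is prime if and only if $T$ is a domain and $R$ is
nondegenerate.
\end{lemma}

\begin{proof}
If $R$ is nondegenerate, each nonzero trace ideal contains a nonzero element of
$T$. So the conditions are sufficient.

Let $R$ be prime. For $\alpha\in T$ the ideal $\alpha R$ is a trace ideal, so $T$
is a domain. Every $x\in R^\perp$ satisfies $x^n=0$. Let $k\geq1$ be least such
that $x^k=0$ on $R^\perp$, and suppose $k\geq2$. For $x,y\in R^\perp$ and
$c\in F$, the term linear in $c$ of $(x+cy)^kx^{k-1}=0$ gives
$x^{k-1}yx^{k-1}=0$. Hence $U=Rx^{k-1}R$ satisfies $U^3=0$. Now $U$ and $U^2$ lie
in $R^\perp$, so they are trace ideals, and $U=0$. This contradicts the choice
of $k$. So $k=1$, that is $R^\perp=0$.
\end{proof}

\section{The classification}

\subsection{Trace identities}

Let $X$ be a nonempty set, finite or infinite. Let $\mathcal S=\mathcal S_n(X)$
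be the free $n$--CH algebra on $X$, that is the algebra of formal trace
polynomials modulo all instances of $t(1)=n$ and \eqref{CH}. Put
$\mathcal C=t(\mathcal S)$. A \emph{$T$--ideal} is a trace ideal of $\mathcal S$,
or an ideal of $\mathcal C$, stable under all substitutions of elements of
$\mathcal S$ for the variables. The elements of $\mathcal S$ which vanish under
all evaluations in $F\ma$ form a $T$--ideal $I\ma$. We set
$J\ma=I\ma\cap\mathcal C$.

\begin{lemma}\label{span}
Let $V$ be an $F$--subspace which spans $K\ma$ over $K$. An element
$f\in\mathcal S$ vanishes under all evaluations in $V$ if and only if
$f\in I\ma$.
\end{lemma}

\begin{proof}
Choose a $K$--basis $v_k$ of $K\ma$ inside $V$. The coordinates of
$f(\sum_k c_{1k}v_k,\sum_k c_{2k}v_k,\dots)$ are polynomials in the $c_{ik}$. If
they vanish for $c_{ik}\in F$ they are zero, as $F$ is infinite. So vanishing on
$V$ is equivalent to vanishing on $K\ma$. This applies in particular to
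$V=F\ma$.
\end{proof}

\subsection{Classification of prime $T$--ideals}

\begin{theorem}\label{class}
The prime $T$--ideals of $\mathcal S_n(X)$ are exactly the ideals $I\ma$, and
those of $\mathcal C$ are exactly the ideals $J\ma$, where $\sum m_ia_i=n$.
\end{theorem}

\begin{proof}
1)\quad Let $J$ be a prime $T$--ideal of $\mathcal C$. Take a homomorphism
$\varphi:\mathcal C\to K$ with kernel $J$, where $K$ is algebraically closed, and
extend it to $\rho:\mathcal S\to K\ma$ by Corollary \ref{rep}. Lemma \ref{span},
with $V=\rho(\mathcal S)$, says that
\[
I\ma=\{f\in\mathcal S\mid f(s_1,s_2,\dots)\in\ker\rho\ \text{ for all }s_i\in\mathcal S\}.
\]
Since $\mathcal C\cap\ker\rho=J$ is stable under substitutions, $J=J\ma$.

If $I$ is a prime $T$--ideal of $\mathcal S$, apply this to $J=I\cap\mathcal C$,
which is prime by Lemma \ref{prime}. By the same Lemma $\mathcal S/I$ is
nondegenerate, so $\ker\rho=\{s\mid t(s\mathcal S)\subset I\}=I$. This is stable
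under substitutions, hence $I=I\ma$.
\smallskip

2)\quad Conversely put $A=F\ma$. Then $R=\mathcal S/I\ma$ is an algebra of
polynomial maps $A^X\to A$, and $t(R)=\mathcal C/J\ma$ consists of $F$--valued
polynomial functions. So $t(R)$ is a domain. By Lemma \ref{prime} it remains to
find, for $0\neq f\in R$, some $g\in R$ with $t(fg)\neq0$. If $X$ is infinite,
take for $g$ a variable not occurring in $f$, and use that $A$ is nondegenerate.
This completes the proof in the case treated in \cite{PT}.
\smallskip

3)\quad Let $2\leq|X|<\infty$. The algebra $A$ is generated by a diagonal element
with distinct entries and the element whose blocks have all entries $1$. So the
tuples which generate $A$ form a nonempty Zariski open set, and $f(p)\neq0$ for
one such tuple $p$. As $g(p)$ ranges over all of $A$, some $t(f(p)g(p))$ is
nonzero.

If $|X|=1$, choose $p\in A$ with $f(p)\neq0$ such that each block of $p$ has
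distinct eigenvalues. Then $f(p)\in F[p]$ is a nonzero semisimple matrix. So
$t(f(p)^k)\neq0$ for some $k\geq1$, and we take $g=f^{k-1}$.
\end{proof}

\part{The embedding theorem}

\section{The universal representation}

\subsection{Generators and relations}

Let $R$ be any $n$--CH algebra. Let $P$ be the commutative $T$--algebra freely
generated by symbols $r_{pq}$, for $r\in R$ and $1\leq p,q\leq n$, which are
$T$--linear in $r$. In other words $P$ is the symmetric algebra of the
$T$--module $R^{\oplus n^2}$. Write
\[
[r]=(r_{pq})\in M_n(P),\qquad D=[1],\qquad d=\det D,
\]
and let $D^*$ be the adjugate of $D$. Let $B$ be the quotient of $P$ by the
relations
\begin{equation}\label{rel}
[1]=1,\qquad [rs]=[r][s],\qquad \tr[r]=t(r),
\end{equation}
and let $j(r)\in M_n(B)$ be the class of $[r]$.

A trace preserving homomorphism $R\to M_n(A)$, with $A$ commutative, sends $T$ to
scalars. So it makes $A$ a $T$--algebra, and it is induced from $j$ by a unique
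map $B\to A$. Thus $j$ is the universal $n$--dimensional representation, and $B$
is the ring denoted $T_n(R)$ in \cite{PT}.

\subsection{The statement}

For $g\in GL(n,\Q)$ let $\hat g$ be the $T$--algebra automorphism of $B$ which,
applied to the entries, sends $j(r)$ to $g^{-1}j(r)g$. A matrix $f\in M_n(B)$ is
\emph{invariant} if $\hat g(f)=g^{-1}fg$ for all $g$. Each $j(r)$ is invariant.

\begin{theorem}\label{embed}
The map $j:R\to M_n(B)^{PGL(n,\Q)}$ is an isomorphism.
\end{theorem}

The idea is to read $[r]$ as $Zj(r)Y$, where $Y$ is a complex Gaussian matrix and
$Z$ its adjoint. Gaussian means are sums over permutations, and these sums make
sense in $R$ before we know that $j$ is injective.

\section{The Gaussian mean}

\subsection{The formal mean}

Let $e_{qp}$ denote the matrix units. Define a $T$--linear map $W:M_n(P)\to R$ by
\begin{equation}\label{W}
W\Big(e_{q_0p_0}\prod_{a=1}^k(r_a)_{p_aq_a}\Big)
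=\sum_{\substack{\sigma\in\Perm\{0,\dots,k\}\\ p_{\sigma(a)}=q_a\ \forall a}}
\psi_\sigma(r_1,\dots,r_k).
\end{equation}
This is well defined, since the right side is $T$--multilinear and does not
depend on the order of the factors. So each point $a$ has an \emph{entry index}
$p_a$ and an \emph{exit index} $q_a$, and we sum over all ways of joining exits
to entries with the same index. For instance
$W(e_{qp}r_{p'q'})=\delta_{pq}\delta_{p'q'}t(r)+\delta_{p'q}\delta_{pq'}r$.

The Cayley--Hamilton identity enters through the next Lemma.

\begin{lemma}\label{alt}
Let $\sigma$ be a permutation of a labelled set of points, and $C$ a set of $n+1$
points different from $0$. Then
$\sum_{\tau\in\Perm(C)}\epsilon_\tau\psi_{\sigma\tau}=0$.
\end{lemma}

\begin{proof}
The cycles of $\sigma$ which miss $C$ are cycles of every $\sigma\tau$. Cut the
other cycles after each point of $C$. We get $n+1$ strings, which we index by
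their last points $c\in C$. Let $\pi(c)$ be the index of the string which starts
at $\sigma(c)$. The remaining cycles of $\sigma\tau$ are obtained by joining the
same strings according to the permutation $\pi\tau$ of $C$. This runs over
$\Perm(C)$, with sign $\epsilon_\pi\epsilon_\tau$.

If $0$ is on no string, our sum is therefore a multiple of the left side of
\eqref{CHt}, evaluated at the products of the labels along the strings. Otherwise
let $u$ and $v$ be the products of the labels before and after $0$ on its string.
The sum is then a central multiple of $v\Sigma u$, where $\Sigma$ is the left side
of \eqref{CH} evaluated at the other $n$ strings.
\end{proof}

Let $\mathfrak a\subset P$ be the ideal generated by the entries of the matrices
$d[rs]-[r]D^*[s]$ and by the elements $d\,t(r)-\tr([r]D^*)$, for $r,s\in R$. These
are the relations \eqref{rel} for $r\mapsto D^{-1}[r]$, with denominators cleared.

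\begin{proposition}\label{kill}
$W$ vanishes on $M_n(\mathfrak a)$.
\end{proposition}

\begin{proof}
We must show $W(\Delta\mu)=0$, where $\Delta$ is one of the generators and $\mu$
is a matrix unit times a monomial. In \eqref{W} we may replace a point labelled
by a product with a string of points labelled by its factors, joined by
prescribed arrows. Likewise a factor $t(r)$ may be represented by a prescribed
cycle. Neither operation changes $\psi_\sigma$.
\smallskip

1)\quad The $(p,q)$ entry of $d[rs]-[r]D^*[s]$ is the determinant of $D$ bordered
by row $p$ of $[r]$, column $q$ of $[s]$, and $(rs)_{pq}$. That is
\[
\Delta=\sum_{\tau\in S_{n+1}}\epsilon_\tau\prod_{a=1}^{n+1}
(u_av_{\tau(a)})_{p_aq_{\tau(a)}},
\]
where $u_a=v_a=1$ and $p_a=q_a=a$ for $a\leq n$, while
$(u_{n+1},v_{n+1},p_{n+1},q_{n+1})=(r,s,p,q)$.

Introduce points $c_a$ with label $u_a$ and entry index $p_a$, and points $c'_a$
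with label $v_a$ and exit index $q_a$. The term of $\tau$ is represented by the
arrows $c_a\mapsto c'_{\tau(a)}$. To compute $W(\Delta\mu)$ we must join the exits
of the $c'_a$ and of the points of $\mu$ to the entries of the $c_a$ and of the
points of $\mu$, matching the indices. The ways of doing so do not depend on
$\tau$. Fix one, and let $\sigma$ be the permutation which it gives for $\tau=1$.
For general $\tau$ it gives $\sigma\tau$, with $\tau$ acting on
$C=\{c_1,\dots,c_{n+1}\}$. So its total contribution is $0$ by Lemma \ref{alt}.
\smallskip

2)\quad Take the same points with $s=1$, erase the indices $p_{n+1},q_{n+1}$, and
prescribe instead the arrow $c'_{n+1}\mapsto c_{n+1}$. The $\tau$ which fix $n+1$
now represent $d\,t(r)$. If $\tau(a)=n+1$ with $a\leq n$, the string
$c_a\mapsto c'_{n+1}\mapsto c_{n+1}\mapsto c'_{\tau(n+1)}$ represents the symbol
$r_{a,\tau(n+1)}$. For fixed $a$, these $\tau$ give minus the determinant of $D$
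with row $a$ replaced by row $a$ of $[r]$. The sum of these $n$ determinants is
$\tr([r]D^*)$. So we have represented $\Delta=d\,t(r)-\tr([r]D^*)$, and the
argument of 1) applies unchanged.
\end{proof}

\subsection{Wick's formula}

Let $\rho:R\to M_n(A)$ be a trace preserving homomorphism, with $A$ commutative.
Let $Y,Z$ be two $n\times n$ matrices of indeterminates and put
$\delta=\det Y\det Z$.

Define an $A$--linear map $E:A[Y,Z]\to A$ as follows. Its value on a monomial is
the number of bijections from the $Y$--factors to the $Z$--factors which pair each
$Y_{ik}$ with a $Z_{ki}$. So $E(\prod Y_{ik}^{m_{ik}}Z_{ki}^{m'_{ik}})$ is
$\prod m_{ik}!$ if $m=m'$, and $0$ otherwise. If
$(\det Y)^N=\sum_mb_m\prod Y_{ik}^{m_{ik}}$, then
\begin{equation}\label{kappa}
\kappa_N:=E(\delta^N)=\sum_mb_m^2\prod m_{ik}!\quad\text{is a positive integer.}
\end{equation}

Let $\Phi:P\to A[Y,Z]$ be the $T$--algebra homomorphism with
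$[r]\mapsto Z\rho(r)Y$. We apply $E$ and $\Phi$ to matrices entry by entry. In the
larger ring $A[Y,Z,\delta^{-1}]$ we have
\begin{equation}\label{Phi}
\Phi(d)=\delta,\qquad \Phi(D^*)=\delta\,Y^{-1}Z^{-1},\qquad
\Phi(D^*[r])=\delta\,Y^{-1}\rho(r)Y.
\end{equation}

\begin{lemma}\label{wick}
For all $H\in M_n(P)$ we have $\rho(W(H))=E(Y\Phi(H)Z)$.
\end{lemma}

\begin{proof}
Take $H$ as in \eqref{W}. The $(\beta_0,\alpha_0)$ entry of $Y\Phi(H)Z$ is
\[
\sum_{\alpha_1,\beta_1,\dots,\alpha_k,\beta_k}\
\prod_{a=1}^k\rho(r_a)_{\alpha_a\beta_a}\prod_{a=0}^kY_{\beta_aq_a}Z_{p_a\alpha_a}.
\]
Pairing the $a$--th $Y$ with the $\sigma(a)$--th $Z$, for all $a$, is allowed
exactly when $p_{\sigma(a)}=q_a$ and $\alpha_{\sigma(a)}=\beta_a$. The first
conditions are those of \eqref{W}. Under the second, the summation multiplies the
matrices $\rho(r_a)$ along the cycles of $\sigma$, and gives the
$(\beta_0,\alpha_0)$ entry of $\rho(\psi_\sigma)$.
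\end{proof}

\section{Proof of the embedding theorem}

\subsection{Injectivity}

We first claim that
\begin{equation}\label{inv}
W(d^ND^*[r]D^*)=\kappa_{N+2}\,r\qquad(r\in R,\ N\geq0).
\end{equation}
The left side is an integer combination of terms $\psi_\sigma$ in which one label
is $r$ and the others are $1$. As $t(1)=n$, it equals $cr+c't(r)$, with integers
$c,c'$ depending only on $n$ and $N$.

To find them take $R=M_n(\Q)$ and $\rho$ the identity. By \eqref{Phi} we have
$Y\Phi(d^ND^*[r]D^*)Z=\delta^{N+2}r$. So Lemma \ref{wick} gives
$cr+c'\tr(r)=\kappa_{N+2}r$ for all rational matrices $r$. If $n\geq2$ this forces
$c=\kappa_{N+2}$ and $c'=0$. If $n=1$ it gives $c+c'=\kappa_{N+2}$, and $t(r)=r$ in
every $1$--CH algebra. The claim follows.

Now suppose $j(r)=0$. Over $(P/\mathfrak a)[d^{-1}]$ the matrices $D^{-1}[s]$,
$s\in R$, satisfy \eqref{rel}. Hence $D^{-1}[r]=0$ over this ring, that is
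$d^N[r]\in M_n(\mathfrak a)$ for some $N$. By Proposition \ref{kill} and Formula
\eqref{inv} we get $\kappa_{N+2}r=0$, so $r=0$.

\subsection{Surjectivity}

Let $f\in M_n(B)$ be invariant. Lift it to $H\in M_n(P)$. Since the symbol $D_{11}$
maps to $1\in B$, we may take $H$ homogeneous of some degree $k$ in the symbols.
Let $H'$ be obtained from $H$ by the substitution $[r]\mapsto D^*[r]$.

We use $\Phi$ with $\rho=j$. Invariance means that the substitution
$[r]\mapsto Y^{-1}j(r)Y$ turns $H$ into $Y^{-1}fY$ whenever $Y$ is specialized in
$GL(n,\Q)$. After clearing denominators this is a polynomial identity with
coefficients in the $\Q$--vector space $B$, so it holds for the generic $Y$. By
\eqref{Phi},
\[
\Phi(H')=\delta^k\,Y^{-1}fY,\qquad Y\Phi(H'D^*)Z=\delta^{k+1}f.
\]
Lemma \ref{wick} now gives $j(W(H'D^*))=\kappa_{k+1}f$. By \eqref{kappa}, $f$ is in
the image of $j$. This proves Theorem \ref{embed}.\qed

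\subsection{The fundamental theorems}

\begin{corollary}[Procesi, Razmyslov]
The free $n$--CH algebra $\mathcal S_n(X)$ is isomorphic to the algebra of
conjugation equivariant polynomial maps $M_n(F)^X\to M_n(F)$.
\end{corollary}

\begin{proof}
For a commutative algebra $A$, a trace preserving homomorphism
$\mathcal S_n(X)\to M_n(A)$ is the same as an $X$--tuple of matrices, by the
classical Cayley--Hamilton theorem. So $B$ is the polynomial ring in the entries
of generic matrices, and Theorem \ref{embed} applies.
\end{proof}

In particular the algebra $\mathcal S_n(X)$ of Theorem \ref{class} is the trace
algebra of generic matrices, for which the classification is stated in \cite{PT}.

\end{document}
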